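\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\wh}{\widehat}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Divergence of the M{\o}ller--Plesset Series for Heavy Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The M{\o}ller--Plesset series corrects the Hartree--Fock approximation order by order. Since this approximation improves as an atom gets heavier, should the series not converge when the nuclear charge $Z$ is large? We prove that it diverges for every sufficiently heavy neutral atom. Its radius of convergence is at most $1/8+o(1)$, while the physical value of the expansion parameter is $1$. This holds for the wave function in the full Hilbert space, and for the energy in all sufficiently large basis sets. The cause is a collective instability at negative coupling, where the Coulomb response of the outer electrons overcomes the constant in Hardy's inequality.
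\end{abstract}

\maketitle

\section{Introduction}

We consider the perturbation series of M{\o}ller and Plesset \cite{MP}, whose lowest orders are among the most widely used methods of quantum chemistry. Our conclusion is that the series diverges for all neutral atoms of sufficiently large nuclear charge $Z$, whatever their shell structure.

The Hamiltonian of the atom is
\begin{equation}
H=\sum_{i=1}^Z\Big(-\Delta_i-\frac Z{|x_i|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}
\end{equation}
on $\bigwedge^ZL^2(\R^3;\mathbb C^2)$. Let $\Psi_{\rm HF}$ minimize its expectation among all Slater determinants. Let $P$ be the projection onto the occupied orbitals, $\rho$ its density, and $Q=1-P$. The \emph{Fock operator} is
\begin{equation}
f=-\Delta-\phi-K,\qquad \phi=\frac Z{|x|}-\rho*\frac1{|x|},\qquad K(x,y)=\frac{P(x,y)}{|x-y|}.
\end{equation}
Minimizers exist, their orbital energies are negative, and minimizing sequences are precompact in $H^1$ \cite{LS,Lions}. There are no unfilled shells \cite{BLLS}, that is, $P=1(f<\mu)$ for some $\mu<0$ outside the spectrum of $f$. With $d\Gamma(f)=\sum_if_i$, the operator
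\begin{equation}
H(z)=d\Gamma(f)+z\big(H-d\Gamma(f)\big)
\end{equation}
therefore has $\Psi_{\rm HF}$ as a simple, isolated ground state at $z=0$. The \emph{M{\o}ller--Plesset series} are the Taylor series in $z$ of this eigenvector and of its eigenvalue. They are meant to be summed at $z=1$.

\emph{A note on basis sets.} In practice one chooses a finite-dimensional space $\mathcal B\subset H^1(\R^3;\mathbb C^2)$. One minimizes over the determinants in $\bigwedge^Z\mathcal B$, forms $H(z)$ with the minimizer, and compresses it to $\bigwedge^Z\mathcal B$. We call a sequence $\mathcal B_n$ \emph{complete} if every $H^1$ function is an $H^1$ limit of elements of $\mathcal B_n$.

The following is known about convergence; see \cite{MBL} for a review.
\begin{enumerate}
\item Olsen, Christiansen, Koch and J{\o}rgensen \cite{Olsen} found numerically that the energy series can diverge even for neon, once the basis contains diffuse functions.
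\item Stillinger \cite{St} attributed this to autoionization at negative $z$, where the electrons attract each other. The argument is akin to Dyson's \cite{Dy}. It was examined numerically in \cite{SGWA}, and two-electron models were studied in \cite{HH}.
\item Nguyen et al.\ \cite{Ng} estimated the radius of convergence within the random phase approximation and predicted divergence for large, polarizable molecules. This mechanism is the closest to ours.
\end{enumerate}
We know of no published proof of divergence for a neutral atom. It is not enough to exhibit a state of lower energy at some $z<0$, because an analytic eigenvalue can cross other parts of the spectrum.

Our argument has two halves. The first is an energy estimate. If the series converged in a disc, then the eigenvector would stay close to $\Psi_{\rm HF}$ in energy throughout that disc, even where it is no longer the ground state. Its charge fluctuations would exceed their zero-point size by logarithmic factors only. The second half shows that this is impossible. At negative coupling the Thomas--Fermi atom has a growing dipolar mode. In a stationary state the amplitude of this mode would have to be so sharply defined that the uncertainty principle would force much larger charge fluctuations. For one degree of freedom, the fact that eigenfunctions concentrate only weakly at an unstable equilibrium goes back to \cite{CP}.

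\section{The radius of convergence}

\begin{Theorem}[\textbf{Divergence for heavy atoms}]\label{main}
For every $R>1/8$ there is a $Z_R$ such that the following holds for all integers $Z\ge Z_R$.
\begin{enumerate}
\item[(a)] For every Hartree--Fock minimizer, the M{\o}ller--Plesset series of the wave function has radius of convergence at most $R$ in $L^2$, in any analytic normalization.
\item[(b)] For every complete sequence of basis sets $\mathcal B_n$, the M{\o}ller--Plesset series of the energy in $\mathcal B_n$ has radius of convergence at most $R$ for all sufficiently large $n$.
\end{enumerate}
In particular, these series diverge at $z=1$ if $Z$ is large.
\end{Theorem}

\begin{remark}
For the energy series without a basis set we prove less: if it converges for $|z|<R$, then its sum fails to be an eigenvalue of $H(z)$ somewhere in this disc. We do not claim that $1/8$ is optimal, and we have no realistic estimate of $Z_R$.
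\end{remark}

Throughout, $Z$ is large. Constants, including those in $\lesssim$, do not depend on $Z$ or on the minimizer, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. We put
$$
h=Z^{-1/3},\qquad E_1=Z\log^{10}Z,\qquad \Pi_s=1(|f-\mu|\le s),\qquad \wh Y=d\Gamma(Y)-\tr PY .
$$
After subtracting its expectation in $\Psi_{\rm HF}$, the operator $H(z)$ becomes $T+zV$ with $T=\wh f\ge0$. Theorem \ref{main} is a consequence of two propositions.

\begin{proposition}[\textbf{Lower bound on the perturbation}]\label{lower}
$V\ge-\frac14T-E_1$.
\end{proposition}

\begin{proposition}[\textbf{Absence of stationary states}]\label{nostat}
For $R>1/8$ there is a $g\in(0,R)$ with the following property. Given $C_0$ and a sufficiently large $Z$, there is a self-adjoint trace class operator $A$, with $A=\Pi_sA\Pi_s$ for some $s$, such that no sequence of normalized $\Psi_n\in H^1$ satisfies
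\begin{equation}\label{stat}
\av{\Psi_n,(T+V)\Psi_n}\le C_0E_1,\qquad \av{\Psi_n,[T-gV,\wh A^{\,m}]\Psi_n}\to0\quad\text{for all }m\ge1 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $R\le1$. Suppose that the radius exceeds $R$, in case (b) along a subsequence.

\emph{Step 1. An analytic eigenvalue.} In case (a), divide the sum $\Psi(z)$ by a polynomial so that it has no zero in $|z|\le R$. The identities $\av{(T+\bar zV)\Theta,\Psi(z)}=E(z)\av{\Theta,\Psi(z)}$, for $\Theta\in H^2$, continue $E$ analytically to $|z|<R$. They also show that $E(z)$ remains an eigenvalue. We put $T_n=T$ and $V_n=V$.

In case (b), the minimizers in $\mathcal B_n$ form a minimizing sequence. We may thus assume that they converge in $H^1$ to a minimizer $\Psi_{\rm HF}$. Their Fock operators satisfy $\|f_n-f\|\to0$, and by the min-max principle the unperturbed ground state is simple for large $n$. The corresponding operators $T_n,V_n$ differ from the compressions of $T,V$ by $o(1)$ in norm. The identity $\det(T_n+zV_n-E(z))=0$ persists in $|z|<R$.

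In both cases $E(z)$ is an eigenvalue of $T_n+zV_n$ for $|z|<R$, and $E(0)=E'(0)=0$.

\emph{Step 2. The energy of the eigenvector.} By Proposition \ref{lower}, $W=V_n+\frac14T_n+2E_1\ge0$. Taking expectations in a normalized eigenvector, we find
\begin{equation}\label{F}
F(z):=\frac{E(z)+2E_1z}{1-z/4}=\av{T_n}+\frac z{1-z/4}\av W .
\end{equation}
Hence $\operatorname{Im}F(z)\operatorname{Im}z\ge0$. We use Rogosinski's bound for such functions \cite{Ro}. The Taylor coefficients are given by $\pi F_mt^m=\int_0^{2\pi}\operatorname{Im}F(te^{i\vartheta})\sin m\vartheta\,d\vartheta$. Since $|\sin m\vartheta|\le m|\sin\vartheta|$, they obey $|F_m|R^{m-1}\le2mE_1$. Thus $|F|+|F'|\lesssim E_1$ near $-g$. The imaginary and real parts of \eqref{F} now show that the eigenvector $\Psi_n$ at $z_n=-g+i/n$ has $\av W+\av{T_n}\lesssim E_1$. This gives the first condition in \eqref{stat}.

\emph{Step 3. Stationarity.} The $\Psi_n$ are bounded in $H^1$, and $A$ is compact from $L^2$ to $H^1$. In case (b), choose self-adjoint $A_n$ with range in $\mathcal B_n$ that converge to $A$ in the norm of maps from $L^2$ to $H^1$. In case (a), let $A_n=A$. Take the imaginary part of the eigenvalue equation tested with $\wh{A_n}^{\,m}\Psi_n$. Since $\operatorname{Im}z_n$ and $\operatorname{Im}E(z_n)$ tend to zero, we obtain the second condition in \eqref{stat}. This contradicts Proposition \ref{nostat}.
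\end{proof}

\section{The Hartree--Fock atom}

The Thomas--Fermi potential $\Phi$ is the positive radial solution of $\Delta\Phi=\frac4{3\pi}\Phi^{3/2}$ on $\R^3\setminus\{0\}$ with
\begin{equation}\label{TF}
\Phi(X)\sim|X|^{-1}\quad(X\to0),\qquad \Phi(X)\sim81\pi^2|X|^{-4}\quad(X\to\infty);
\end{equation}
see \cite{Lieb}. By the equation, these asymptotics may be differentiated twice. We use Solovej's potential estimate \cite[Thm.~1.4]{So}: for a universal $\epsilon_0>0$, every minimizer satisfies
\begin{equation}\label{sol}
|\phi(x)-Z^{4/3}\Phi(x/h)|\lesssim|x|^{-4+\epsilon_0}+1 .
\end{equation}
The Lieb--Thirring inequality gives the standard bounds $\tr(-\Delta)P\lesssim Z^{7/3}$ and $\rho*|x|^{-1}\lesssim Z^{4/3}$.

The local length scale and the local Fermi momentum are
$$
r(x)=\min\{\max\{|x|,Z^{-1}\},1\},\qquad k(x)=\min\{(Z/r)^{1/2},r^{-2}\}.
$$
Note that $kr\ge1$, $kr^2\le1$ and $k^2r\le Z$.

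We decompose the Coulomb potential into balls, following Fefferman and de la Llave \cite{FL}. Fix a nonzero radial $\chi\in C_c^\infty(B(0,1))$ with $0\le\chi\le1$. For $B=B(y,\ell)$ let $\chi_B(x)=\chi((x-y)/\ell)$. By scaling,
\begin{equation}\label{balls}
\frac1{|x-x'|}=2\int\chi_B(x)\chi_B(x')\,dB,\qquad dB={\rm const}\;\ell^{-5}d\ell\,dy .
\end{equation}
When $B$ is given, $r$ and $k$ are evaluated at its center $y$, and $\rho(B)=\int_B\rho$.

\begin{Lemma}[\textbf{Pointwise bounds}]\label{point}
We have $\rho\lesssim k^3$ and $|\mu|\lesssim1$, and for some constant $r_*>0$
\begin{align*}
|\phi|+r|\nabla\phi|&\lesssim k^2&&\text{for }|x|\ge1/Z,\\
|\nabla\phi|\lesssim Z|x|^{-2},\quad|\phi+x\cdot\nabla\phi|&\lesssim Z^{4/3}&&\text{for }|x|\le2h,\\
\phi+\mu&\gtrsim k^2&&\text{for }|x|\le2r_* .
\end{align*}
Moreover, $\|1_{B(y,r/2)}K\|\lesssim k(y)$, $\|K\|\lesssim Z$ and $\|K\|_2\lesssim Z^{7/6}$.
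\end{Lemma}

\begin{proof}
The upper and lower bounds on $\phi$ follow from \eqref{sol} and the bound on $\rho*|x|^{-1}$. Let $M^3=\sup\rho/k^3$, which is finite, and suppose $M\ge1$. We have $|P(x,y)|^2\le\rho(x)\rho(y)$ and $\int|P(x,y)|^2dy=\rho(x)$. Splitting at $|x-y|=1/(2Mk)$ gives $\int|P(x,y)|^2|x-y|^{-1}dy\lesssim Mk\rho(x)$. The equations for the orbitals $\psi_i$ then imply
\begin{equation}\label{sub}
-\tfrac12\Delta\rho+\sum_i|\nabla\psi_i|^2\le(\mu+\phi+CMk)\rho .
\end{equation}
Let $B$ be the ball about $x$ of radius $1/(8\sqrt Mk)$. Rescaled to the unit ball, the positive part of the potential in \eqref{sub} is bounded in $L^2$. By the subsolution estimate, $\rho(x)$ is therefore bounded by a constant times the mean of $\rho$ over $B$. Next, test \eqref{sub} with $\zeta^2$, where $\zeta$ is a cutoff for $B$, and use $Z/|x|\le-\frac12\Delta+CZ^2$ near the nucleus. This gives $\sum_i\|\nabla(\zeta\psi_i)\|^2\lesssim M^4k^5|B|$. The Lieb--Thirring inequality yields $\rho(x)^{5/3}\lesssim M^4k^5$, whence $M\lesssim1$.

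For $|x|\le2h$ it follows that $|\nabla\rho*|x|^{-1}|\lesssim Z^{3/2}|x|^{-1/2}$, which proves the gradient bounds there. For $|x|\ge2h$ we use the interior estimate for $\Delta\phi=4\pi\rho$. If $\zeta\ge0$ is a cutoff for a shell of small fixed radius, then $4\pi\int\zeta\rho=\int\phi\Delta\zeta\ge1$ by \eqref{sol}. Integrating \eqref{sub} against $\zeta$ bounds $|\mu|$.

Finally, $K=2\int\chi_BP\chi_B\,dB$ and $\|1_BP1_B\|\le\min\{1,\rho(B)\}$. The Schwarz inequality in the center of $B$ bounds the local norm of $K$ by $C\int\ell^{-2}\min\{1,k^3\ell^3\}\,d\ell\lesssim k$. The same argument with $k\le Z$ bounds $\|K\|$. By Hardy's inequality, $\|K\|_2^2\le4\tr(-\Delta)P$.
\end{proof}

We have no useful lower bound on the gap of $f$ at $\mu$. Instead we bound the density $\rho_s$ of $\Pi_s$.

\begin{Lemma}[\textbf{States near the Fermi level}]\label{window}
\leavevmode
\begin{enumerate}
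\item[(a)] For $s>0$, $\rho_s\lesssim sk+s^{3/2}+k^2/r$, and the density of $P\Pi_s$ is $\lesssim sk+k^2/r$.
\item[(b)] If $|y|\le r_*$, $\ell\le r/8$ and $k/r\le s\le2k^2$, then $\|1_B\Pi_s\|^2\lesssim\ell s/k$.
\item[(c)] If $I\subset[-2Z^{4/3},2Z^{4/3}]$ is an interval with $|I|\ge Z$, then the density of $1_I(f-\mu)$ is $\lesssim|I|Z^{2/3}\beta$, where $\beta=1+h/r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The density of a projection at $y$ is at most twice the supremum of $|\psi(y)|^2$ over the normalized $\psi$ in its range. Let $v=\zeta\psi$ with a cutoff $\zeta$, and let $F=(-\Delta-\phi-\mu-E)v$ with $E$ real. The Morawetz identity for $a=(\ell^2+|x-y|^2)^{1/2}$ reads
$$
\int\big(4\nabla\bar v\cdot D^2a\nabla v-\Delta^2a\,|v|^2+2\nabla a\cdot\nabla\phi\,|v|^2\big)=2\operatorname{Re}\av{F,2\nabla a\cdot\nabla v+v\Delta a}.
$$
Here $D^2a\ge\ell^2a^{-3}$ and $-\Delta^2a=15\ell^4a^{-7}$. Using Hardy's inequality, and letting $\ell\to0$ for the first term below, we get
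\begin{equation}\label{mor}
|v(y)|^2+\frac1\ell\int_{B(y,2\ell)}|\nabla v|^2\lesssim\|F\|\|\nabla v\|+\int|\nabla\phi||v|^2 .
\end{equation}

Let $E=0$ and $\psi=\Pi_s\psi$. Take $\zeta=1$ on $B(y,r/4)$, with support in $B(y,r/3)$. Testing $(f-\mu)\psi$ with a cutoff times $\psi$ shows that $\nabla\psi$ has norm $\lesssim k+\sqrt s$ on this support. Hence $\|F\|\lesssim s+k/r$. The last term in \eqref{mor} is $\lesssim k^2/r+s/r$, where we use Hardy's inequality near the nucleus. This proves the first bound in (a). The second follows because $\rho\lesssim k^3$.

In case (b), the right side of \eqref{mor} is $\lesssim sk$. If $\ell\le1/k$ we use (a). Otherwise let $\zeta$ now be a cutoff for $B$, and test $(f-\mu)\psi$ with $\zeta^2\psi$. Since $\phi+\mu\gtrsim k^2$,
$$
k^2\|\zeta\psi\|^2\lesssim\ell sk+\big(\sqrt{sk/\ell}+s\big)\|\zeta\psi\|,
$$
which gives (b).

For (c) it suffices to treat $|I|=Z$, with midpoint $E$. As above, $\nabla\psi$ has norm $\lesssim Z^{2/3}$ on $\{|x|\ge h/2\}$. If $\zeta$ cuts off between $|x|=h$ and $2h$, then $\|F\|\lesssim Z$. Pairing $F$ with $x\cdot\nabla v+v$ gives
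$$
\|\nabla v\|^2=-\int(\phi+x\cdot\nabla\phi+\mu+E)|v|^2+O\big(Zh\|\nabla v\|+Z\big).
$$
Thus $\|\nabla\psi\|\lesssim Z^{2/3}$ globally. Now apply \eqref{mor} with a cutoff about $y$ at scale $r'=\min\{r,h\}$. By Hardy's inequality the right side is $\lesssim Z^{4/3}/r'$, as claimed.
\end{proof}

By neutrality, Gauss's law and Lemma \ref{point}, $\int_{|x|>t}\rho\lesssim t^{-3}$ for $1/Z\le t\le1$. Using (a) for $|x|\le s^{-1/4}$, we conclude that
\begin{equation}\label{holes}
\tr P\Pi_s\lesssim s^{3/4}+Z^{2/3}\qquad(1\le s\le Z^2).
\end{equation}

\section{Charge fluctuations}

Let $\Psi\in H^1$ be normalized, with one-particle density matrix $\gamma$, and let $\av\cdot$ denote expectation in $\Psi$. The particles and holes are described by $\gamma_*=Q\gamma Q+P(1-\gamma)P$, whose density we call $\rho_*$. Then
\begin{equation}\label{exc}
(\gamma-P)^2\le\gamma_*,\qquad \av T=\tr|f-\mu|\gamma_* .
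\end{equation}
By \eqref{balls}, $V=\int V_B\,dB$. Writing $\chi$ for $\chi_B$ and $S=Q-P$, we have
\begin{equation}\label{VB}
V_B=\wh\chi^{\,2}-d\Gamma(\chi S\chi)-\tr\chi P\chi P ,
\end{equation}
which has expectation zero in $\Psi_{\rm HF}$. Estimates ball by ball were introduced by Bach \cite{Ba} and by Graf and Solovej \cite{GS}. Their errors are of order $Z^{5/3-\delta}$ for atoms, which is too large for us. We therefore also bound pair operators by the excitation energy, as is done for the homogeneous gas in \cite{HPR}.

Let $\Lambda=\log^2Z$. We call $B$ \emph{large} if $\ell\ge r/\Lambda$, \emph{intermediate} if $\Lambda r/k\le\ell<r/\Lambda$, and \emph{small} otherwise. A window $s$ splits the one-particle space into three blocks, ordered by energy:
\begin{equation}\label{blocks}
P_-=P(1-\Pi_s),\qquad P_0=\Pi_s,\qquad P_+=Q(1-\Pi_s).
\end{equation}
For an intermediate ball, let $s$ be the power of $2$ in $[k/r,2k/r)$, and put
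$$
l=\sum_{i<j}P_i\chi P_j,\qquad m=\sum_iP_i\chi P_i,\qquad L=d\Gamma(l),\qquad M=\wh m .
$$
For the other balls let $l=0$, $L=0$ and $M=\wh\chi$. In all cases $\wh\chi=L+L^*+M$. We set $\xi_B=\|L\Psi\|+\|M\Psi\|$.

\begin{Lemma}[\textbf{Local fluctuations}]\label{fluct}
There are numbers $p_B\ge0$ with
$$
\int p_B\,dB\le\av V+\tfrac14\av T+E_1 ,
$$
such that $\xi_B^2\lesssim p_B$ for intermediate and large balls, and $\xi_B^2\le p_B+3(\rho+\rho_*)(B)$ for small balls.
\end{Lemma}

This lemma contains Proposition \ref{lower}.

\begin{proof}
In each case $p_B$ will be $\av{V_B}$ plus the non-negative error term found below.

\emph{Step 1. Zero-point fluctuations.} Let $\sigma=\|Q\chi P\|_2$, so that $\sigma^2\le\rho(B)$. For $\ell\le1$ the $f$-sum rule gives
$$
\tfrac12\tr P[\chi,[f,\chi]]=\int\rho|\nabla\chi|^2+\frac12\iint\frac{|P(x,x')|^2(\chi(x)-\chi(x'))^2}{|x-x'|}\lesssim\frac{\rho(B)}{\ell^2}.
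$$
The left side is $\sigma^2$ with each transition weighted by its energy. Hence, for all $s>0$,
\begin{equation}\label{fsum}
\|Q\chi P-\Pi_sQ\chi P\Pi_s\|_2^2\lesssim\frac{\rho(B)}{s\ell^2},\qquad \sigma^2\lesssim\tr1_BP\Pi_s+\frac{\rho(B)}{s\ell^2}.
\end{equation}
If $\ell\le r/8$, it follows that $\sigma^2\lesssim k^2\ell^2$. Indeed, we take $s=k/\ell$ when $\ell\ge1/k$, and use $\sigma^2\le\rho(B)$ otherwise. If $|y|\le1$ and $r/8<\ell\le1$, we take $s=Z^{1/2}\ell^{-3/2}$ and use $k^2\lesssim Z/|x|$ on $B\subset B(0,9\ell)$. Altogether, $\sigma^2\lesssim Z\ell$ whenever $|y|,\ell\le1$.

\emph{Step 2. Large and small balls.} For every ball, \eqref{VB} gives
$$
\av{V_B}=\|\wh\chi\Psi\|^2+\sigma^2-\tr\gamma\chi Q\chi-\tr(1-\gamma)\chi P\chi .
$$
Now $\|\gamma^{1/2}(P+Q)\chi Q\|_2^2\le2\sigma^2+2\tr\chi^2Q\gamma Q$, and similarly for the last term. Therefore
\begin{equation}\label{crude}
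\|\wh\chi\Psi\|^2\le\av{V_B}+3\sigma^2+2\rho_*(B).
\end{equation}
By Step 1, the integral of $\sigma^2$ over the large balls is $\lesssim\Lambda^3Z\log Z$. That of $\rho_*(B)$ is $\lesssim\Lambda\int\rho_*/r$. The region $|x|\ge1$ contributes at most $2Z$ to $\int\rho_*/r$. The rest consists of $O(\log Z)$ sets $U$ on which $r$ varies by at most a factor $2$. On each of them we take $s=\Lambda^2k/r$ and obtain from Lemma \ref{window}(a)
$$
r^{-1}\rho_*(U)\le2r^{-1}\big(\rho_s(U)+\av T/s\big)\lesssim\Lambda^3Z+\Lambda^{-2}\av T .
$$
The total error from the large balls is thus $\lesssim Z\log^9Z+\av T/\log Z$.

For small balls we drop the pair repulsion and the other non-negative terms, which leaves $V_B\ge-2\rho(B)\,d\Gamma(\chi)$. The integrated error is $\lesssim\Lambda^2\tr(kr^2\gamma)\le\Lambda^2Z$. The bound on $\xi_B$ follows from \eqref{crude}.

\emph{Step 3. Intermediate balls.} Here $k>\Lambda^2$, so Lemma \ref{window}(b) applies. Define the local excitation energy
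$$
t_B=\sum_{j\ge0}2^j\tr1_B(1-\Pi_{2^j})\gamma_*(1-\Pi_{2^j}),\qquad\text{so that}\quad\int\ell^{-3}t_B\,dy\lesssim\av T .
$$
In \eqref{VB} we commute $L$ to the right and $L^*$ to the left. This gives
\begin{equation}\label{order}
V_B=L^2+L^{*2}+2L^*L+2L^*M+2ML+M^2+\wh G-\|QP_0\chi P_0P\|_2^2,
\end{equation}
where $G=[l,l^*]+[l,m]+[m,l^*]-\chi S\chi$. The constant is found by taking the expectation in $\Psi_{\rm HF}$, which $L$ annihilates. In the sum of the three commutators, $P_i\chi P_j\chi P_{i'}$ has the coefficient $\operatorname{sgn}(\operatorname{sgn}(j-i)+\operatorname{sgn}(j-i'))$. Hence
$$
G=P_-\chi P_-\chi P_--P_+\chi P_+\chi P_++\sum_{i,i'}P_i\chi P_0S_{ii'}P_0\chi P_{i'},\qquad\|S_{ii'}\|\le2 .
$$
By \eqref{exc}, $\|(\gamma-P)P_\pm\chi\|_2^2\le\tr\chi^2P_\pm\gamma_*P_\pm\le t_B/s$. We apply the Schwarz inequality to the terms of the sum with an outer factor $P_\pm$, and use the trace norm for $i=i'=0$. The last two terms of \eqref{order} then have expectation bounded by
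\begin{equation}\label{rem}
C\big(t_B/s+\|1_BP_0\|^2\|1_BP_0\|_2^2\big)\lesssim\Lambda^{-1}\ell t_B+\ell^4k^2/r^2 .
\end{equation}

To estimate $L$, split $1-\Pi_s$ into the dyadic shells $D_j=\Pi_{2^j}-\Pi_{2^{j-1}}$, up to the first $j$ with $2^j\ge k^2$. One further shell contains all the rest. Then
$$
l=\sum_j\big(G_j\chi QD_j+PD_j\chi G_j'\big),\quad G_j=P_0+P\sum_{i\le j}D_i,\quad G_j'=P_0+Q\sum_{i<j}D_i .
$$
On $B$, the projections $G_j$ and $G_j'$ have density $\lesssim2^jk$, by Lemmas \ref{point} and \ref{window}. Write $d\Gamma(G_j\chi QD_j)=\int\chi(x)\,a^*(G_j\delta_x)\,a(QD_j\delta_x)\,dx$, where $x$ includes spin. Since $\|a^*(v)\|=\|v\|$,
$$
\|d\Gamma(G_j\chi QD_j)\Psi\|^2\le\tr(\chi G_j)\,\tr(\chi D_j\gamma_*D_j).
$$
The terms with $PD_j$ obey the same bound with $G_j'$, after anticommuting the two factors. There are $O(\log Z)$ terms, so
$$
\|L\Psi\|^2\lesssim(\log Z)\,k\ell^3t_B\le(\log Z)\Lambda^{-2}\ell t_B .
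$$
Also $\|L^*\Psi\|^2\le\|L\Psi\|^2+\|l\|_2^2$, and
\begin{equation}\label{l2}
\|l\|_2^2\le\sigma^2+2\rho_s(B)\lesssim k^2\ell^2 .
\end{equation}
The first six terms of \eqref{order} therefore have expectation at least
$$
\tfrac12\|M\Psi\|^2-C\|L\Psi\|^2-Ck\ell\|L\Psi\| .
$$
Together with \eqref{rem}, this gives
$$
\tfrac14\xi_B^2\le\av{V_B}+C\Lambda^{-1}\ell t_B+C\ell^4\big(\Lambda^2k^3+k^2/r^2\big).
$$
Intermediate balls have $|y|\le1$ and $Z^{-2}\le\ell\le1$. The integrated error is thus $\lesssim\av T/\log Z+Z\log^6Z$.
\end{proof}

From now on we write $\cE=\av{T+V}+2E_1$. Then $\cE\ge\frac34\av T+E_1$ and $\int p_B\,dB\le\cE$. There are as many particles as holes, so \eqref{holes} with $s=1/h$ gives
\begin{equation}\label{number}
\tr\gamma_*\lesssim h\cE .
\end{equation}

\section{The classical instability}

Let $\varphi_t$ be the Hamiltonian flow of $\varepsilon(X,p)=p^2-\Phi(X)$. Its generator is $\cL=2p\cdot\nabla_X+\nabla\Phi\cdot\nabla_p$. The flow preserves the measure $d\nu=2(2\pi)^{-3}\delta(\varepsilon)\,dX\,dp$ on the Fermi surface, whose marginal in $X$ is $\Phi^{1/2}/(2\pi^2)$. Thus $\cL$ is skew-adjoint on $L^2(\nu)$. For $\lambda>0$ let $\cR_0=\lambda(\lambda-\cL)^{-1}$. For real functions $u,v$ of $X$, the \emph{polarizability} is
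$$
\cP(v,u)=\av{v,u-\cR_0u}_\nu=\Big\langle v,\frac{-\cL^2}{\lambda^2-\cL^2}\,u\Big\rangle_\nu .
$$
The second equality uses the symmetry $p\mapsto-p$. It shows that
\begin{equation}\label{P}
0\le\cP(u,u)\lesssim\min\Big\{\int\Phi^{1/2}u^2,\ \lambda^{-2}\int\Phi^{3/2}|\nabla u|^2\Big\}.
\end{equation}
By Hardy's inequality, $\|u\|_\nu\lesssim\|\nabla u\|$. Finding growing modes through a form that depends on $\lambda$ is a familiar device in stellar dynamics \cite{GL}.

\begin{Lemma}[\textbf{A growing dipolar mode}]\label{mode}
For $R>1/8$ there are $\lambda>0$, $g\in(0,R)$ and a nonzero real $u_*\in\dot H^1(\R^3)$ such that
\begin{equation}\label{modeeq}
\int\nabla v\cdot\nabla u_*=4\pi g\,\cP(v,u_*)\qquad\text{for all }v\in\dot H^1 .
\end{equation}
For $0<\kappa<1/2$ there is a real, smooth $u$ with $\|\nabla(u-u_*)\|\le\kappa$. It is supported in $\{\kappa^C\le|X|\le\kappa^{-C}\}$, and its derivatives of order $n$ are bounded by $\kappa^{-C_n}$.
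\end{Lemma}

\begin{proof}
We work in the space of dipolar functions $u=U(|X|)X_3\in\dot H^1$. Let $G(t)=t^2\Phi(t)$. A zero-energy orbit with small angular momentum $b>0$ has periodic radial motion. During one period it turns through the angle
$$
2\int_{\{G>b^2\}}\frac{b\,dt}{t\sqrt{G(t)-b^2}} .
$$
By \eqref{TF}, $tG'/G$ tends to $1$ at zero and to $-2$ at infinity. Near both ends we substitute $G$ for $t$ and use $\int_{b^2}^\infty b\,G^{-1}(G-b^2)^{-1/2}dG=\pi$. As $b\to0$, the angle therefore tends to $2\pi+\pi=3\pi$.

The time average of $U(|X|)X$ is a vector in the plane of the orbit, and it is invariant under rotation by this angle. Hence it vanishes for small $b$. If $u$ is supported far from the origin, only such orbits meet its support. The mean ergodic theorem then gives $\cP(u,u)\to\|u\|_\nu^2$ as $\lambda\to0$.

Now $4\pi\Phi^{1/2}/(2\pi^2)\sim18|X|^{-2}$ at infinity, while the sharp constant in Hardy's inequality for dipolar functions is $9/4$. Their ratio is $8$. For small $\lambda$ we thus have
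$$
\frac1g:=\sup_u\frac{4\pi\cP(u,u)}{\|\nabla u\|^2}>\frac1R .
$$
The form $\cP$ is compact on $\dot H^1$: use the first bound in \eqref{P} on bounded sets and the second near infinity. So there is a maximizer $u_*$. By rotation invariance it satisfies \eqref{modeeq} for all $v$.

Since $-\Delta u_*$ is the marginal of a function in $L^2(\nu)$, we have $\int\Phi^{-1/2}|\Delta u_*|^2<\infty$. In particular $\Delta u_*\in L^{5/3}_{\rm loc}$, so near the origin $u_*$ is bounded and $\nabla u_*\in L^3$. Let $I(t)=\int_{|X|>t}|\nabla u_*|^2$. We test \eqref{modeeq} with $u_*$ times an exterior cutoff. Using \eqref{P} and Poincar\'e's inequality on spheres, we get $I(2t)\lesssim I(t)-I(2t)+t^{-3}$. Hence $I(t)\lesssim t^{-c}$ for some $c>0$. We obtain $u$ by cutting off and mollifying at scales that are powers of $\kappa$.
\end{proof}

\section{The quantized mode}

Fix $\lambda$ and $g$ as in Lemma \ref{mode}, and take the function $u$ for $\kappa=(\log Z)^{-21}$. We identify functions of $X$ with functions of $x=hX$. Let
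$$
\eta=10^{-3},\qquad s_1=Z^{1+\eta},\qquad\Pi=\Pi_{s_1},\qquad\omega=\lambda Z .
$$
The operator in Proposition \ref{nostat} is
\begin{equation}\label{A}
A=\Pi(\cR u)\Pi,\qquad\text{where}\quad\cR Y=\omega\int_0^\infty e^{-\omega t}e^{itf}Ye^{-itf}\,dt .
\end{equation}
It satisfies $i[f,A]=\omega(A-\Pi u\Pi)$ and $\|A\|\le Z^{o(1)}$. We have $\|A\|_1\le\tr|u|\Pi$, and the density $\rho_A$ of $A^2$ is at most $\|A\|^2\rho_{s_1}$. Lemma \ref{window}(c) therefore gives
\begin{equation}\label{Abound}
\|A\|_1+\|A\|_2^2+\int\beta^2\rho_A\le Z^{2/3+2\eta}.
\end{equation}
Let $q=\omega\Delta_xu/(4\pi g)$ and $q_B=\int\chi_Bq$. By \eqref{balls},
\begin{equation}\label{q}
-\frac\omega g\,u=2\int q_B\chi_B\,dB,\qquad\int q_B^2\,dB={\rm const}\;Z^{5/3}\int|\nabla_Xu|^2\,dX .
\end{equation}
The next lemma says that $A$ generates the charge displacement $q$, no matter how the levels near $\mu$ are occupied.

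\begin{Lemma}[\textbf{Response of the Hartree--Fock atom}]\label{resp}
Let $J_B=i[\chi_B,A]$ and $d_B=\|\Pi_ZJ_B\Pi_Z\|_1+|\tr PJ_B-q_B|$. Then
\begin{equation}\label{d}
\int d_B^2\,dB\lesssim\kappa^2Z^{5/3}.
\end{equation}
Moreover, for $|E|\le s_1$,
\begin{equation}\label{edge}
\|1(f-\mu>E)\,u\,1(f-\mu\le E)\|_2\le Z^{1/3+o(1)} .
\end{equation}
\end{Lemma}

\begin{proof}
Let $\delta$ be a high power of $\kappa$, to be chosen below. We write $C_u$ for a fixed power of $1/\kappa$ that does not depend on $\delta$. The small exponents $c>0$ depend only on $\epsilon_0$.

\emph{Step 1. A smooth symbol.} Let $0\le\theta\le1$ be a product of smooth cutoffs in $\varepsilon$ and $|X\wedge p|/\delta$. We require $\theta=1$ if $|\varepsilon|\le\frac12$ and $|X\wedge p|\ge2\delta$, and $\theta=0$ if $|\varepsilon|\ge1$ or $|X\wedge p|\le\delta$. With $t_1=\lambda^{-1}\log(1/\delta)$, put $\alpha=\lambda\int_0^{t_1}e^{-\lambda t}(\theta u)\circ\varphi_t\,dt$. Then
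\begin{equation}\label{b0}
b_0:=u-\alpha+\lambda^{-1}\cL\alpha=(1-\theta)u+\delta\,(\theta u)\circ\varphi_{t_1},\qquad\|b_0\|_\nu\le C_u\delta .
\end{equation}
On the support of $\alpha$ we have $\delta^2\lesssim|X|\le C_u+Ct_1$ and $|p|\lesssim1/\delta$.

We claim that every derivative of $\alpha$ is bounded by $Z^{o(1)}$. Let $m=1+|X|^{-3/2}$. Along the orbits concerned, $|D^2\Phi|+|\dot m|\lesssim m^2$. For a solution $(X',p')$ of the linearized equations, $m|X'|+|p'|$ therefore grows at most like $\exp(C\int m\,dt)$. For small $|X|$, the quantity $v=X\cdot p$ obeys $\dot v\ge1/(2|X|)$ and $v^2+\delta^2\lesssim|X|$. One passage near the nucleus thus contributes at most
$$
C\int_{|v|\lesssim1}(v^2+\delta^2)^{-1/2}dv\lesssim\log(1/\delta)
$$
to $\int m\,dt$. There are $O(1+t_1)$ passages. Hence $|D\varphi_t|\le\exp(C(\log\log Z)^2)=Z^{o(1)}$ for $|t|\le t_1$. Higher derivatives follow by induction from Duhamel's formula.

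\emph{Step 2. Quantization.} In the variable $X$,
$$
Z^{-4/3}(f-\mu)=-h^2\Delta-\tilde\phi-\tilde K,\qquad\|\tilde K\|\lesssim h,\quad\|\tilde K\|_2^2\lesssim h .
$$
For $Z^{-o(1)}\le|X|\le Z^{o(1)}$ we have $|\tilde\phi-\Phi|\le h^c$ by \eqref{sol}, and the Laplacians of both functions are $Z^{o(1)}$. By interpolation, $|\nabla(\tilde\phi-\Phi)|\le h^c$ there.

Let $\Op$ be Weyl quantization with parameter $h$; we use its standard calculus \cite{Zw}. Let $\zeta$ be a cutoff for a region $\delta^2\lesssim|X|\le C_u+Ct_1$, equal to $1$ near the supports of $u$ and $\alpha$. Define
$$
A_0=\zeta\Op(\alpha)\zeta,\qquad b=u-A_0+i\omega^{-1}[f,A_0].
$$
Then $\cR u=A_0+\cR b$. The Schur test gives $\|[\tilde\phi-\Phi,A_0]\|\le h^{1+c}$. By \eqref{b0}, therefore,
\begin{equation}\label{b}
b=u-\zeta\Op(\theta u)\zeta+\delta\,\zeta\Op\big((\theta u)\circ\varphi_{t_1}\big)\zeta-i\omega^{-1}[K,A_0]+O(h^c),
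\end{equation}
where the kernel of the error is supported in $\operatorname{supp}\zeta$ in both variables. Introduce the seminorm
$$
\|Y\|_*=\sup_{Z\le s\le s_1}(hs)^{-1/2}\|Y\Pi_s\|_2 .
$$
By Lemma \ref{window}(c), $\tr1_{\{|X|\le t\}}\Pi_s\lesssim t^3hs$ for $t\ge1$. In particular $\|u\|_*\le C_u$. We claim that
\begin{equation}\label{bsmall}
\|b\|_*^2\le C_u\delta .
\end{equation}
For the last three terms of \eqref{b}, this follows from the same trace bound and from $\|K\|_2\lesssim Z^{7/6}$.

For the first two terms we use coherent states $\psi_{X,p}=e^{ip\cdot X'/h}\chi_X(X')$, where $\chi_X$ is a normalized bump of radius $\sqrt h$ about $X$. Up to an error as in \eqref{b}, their sum equals
$$
(2\pi h)^{-3}\iint(1-\theta)\,|\psi_{X,p}\rangle\langle\psi_{X,p}|\,u\;dX\,dp .
$$
It therefore suffices to bound $h^{-3}\iint_{\theta\ne1}n$ by $C_u\delta hs$, where $n(X,p)=\|\Pi_su\psi_{X,p}\|^2$, summed over spin. With $\tilde\varepsilon=p^2-\tilde\phi(X)$, we have
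\begin{equation}\label{hus}
n\le C_u\sqrt h\,\frac sZ,\qquad h^{-3}\iint\frac{\tilde\varepsilon^{\,2}}{1+p^2}\,n\le C_uh\cdot hs .
\end{equation}
The first bound is Lemma \ref{window}(b). For the second, write $v=u\chi_X$ and note that
\begin{align*}
\tilde\varepsilon\,u\psi_{X,p}={}&\big(Z^{-4/3}(f-\mu)+\tilde K\big)u\psi_{X,p}\\
&+e^{ip\cdot X'/h}\big(2ihp\cdot\nabla v+h^2\Delta v+(\tilde\phi-\tilde\phi(X))v\big).
\end{align*}
Now apply $\Pi_s$, and use Plancherel's theorem in $p$ together with $s^2Z^{-8/3}\le h$.

By \eqref{hus}, the region $|\tilde\varepsilon|>\sqrt h/\delta$ contributes at most $C_u\delta^2hs$. In its complement, $\theta\ne1$ forces $|X\wedge p|\le2\delta$. This leaves a set of volume at most $C_u\delta\sqrt h$, which contributes at most $C_u\delta hs$. This proves \eqref{bsmall}. We now fix $\delta$ so that $C_u\delta\log^3Z\le\kappa^2$.

\emph{Step 3. Transitions across an energy.} Let $Y=u$ or $Y=A_0$. Let $G=1_I(f-\mu)$ with $I$ as in Lemma \ref{window}(c), and put $s=|I|$. We also allow $G=1(f-\mu\le E)$, and then put $s=Z^{4/3}$. In either case
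\begin{equation}\label{comm}
\|YG\|_2^2\le Z^{o(1)}hs,\qquad\|[f,Y]G\|_2^2\le Z^{2+o(1)}hs .
\end{equation}
Here the exchange term is controlled by $\|K\|_2$. For $Y=A_0$, the rest of the commutator has norm $Z^{1+o(1)}$ and is supported in $\operatorname{supp}\zeta$. For $Y=u$ we use $\|\zeta\nabla_xG\|_2^2\le Z^{4/3+o(1)}hs$. This follows by integration by parts from $\tr\zeta^2(f-\mu)G\le2Z^{4/3}\tr\zeta^2G$.

Decompose the spectrum below $E$ dyadically according to the distance $s\ge Z$ from $E$. By \eqref{comm}, each piece contributes at most $s^{-2}Z^{2+o(1)}hs$ to the square of the norm in \eqref{edge}. The same holds for the piece within distance $s=Z$. This proves \eqref{edge}, and also $\|QA_0P\|_2\le Z^{1/3+o(1)}$.

\emph{Step 4. Integration over the balls.} Let $\ell_2=hZ^{-\tau}$ and $\ell_3=s_1^{-1/4}$, where $\tau>0$ is small compared with $c$ and $\eta$. The balls with $\ell>\ell_3$ contribute at most $C\ell_3^{-1}(\|A\|_1+\int|q|)^2\le Z^{1.6}$ to \eqref{d}.

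For $\ell\le\ell_3$ and $Z\le s\le s_1$, parts (a) and (c) of Lemma \ref{window} give $\rho_s(B)\lesssim s\ell\min\{1,\ell/h\}$. Hence, for every Hilbert--Schmidt operator $G$,
\begin{equation}\label{sum}
\int_{\ell\le\ell_3}\|\Pi_s\chi_BG\|_1^2\,dB\le\int_{\ell\le\ell_3}\rho_s(B)\|\chi_BG\|_2^2\,dB\lesssim s\log Z\,\|G\|_2^2 .
\end{equation}
If we integrate only over $\ell\le\ell_2$, the factor $\log Z$ is replaced by $Z^{-\tau}$.

Let $Y$ be self-adjoint and $Y'=\Pi(\cR Y)\Pi$. We split $QY'P$ into $O(\log Z)$ pieces, according to the smallest dyadic window $s\in[Z,s_1]$ that contains both energies. The map $\cR$ multiplies a transition of energy $e$ by $\omega/(\omega-ie)$. So the piece with window $s$ has Hilbert--Schmidt norm $\lesssim(Z/s)(hs)^{1/2}\|Y\|_*$. Applying \eqref{sum} to these pieces and to $Y'\Pi_Z$, we get
\begin{equation}\label{gen}
\int_{\ell\le\ell_3}\big(\|\Pi_Z[\chi_B,Y']\Pi_Z\|_1+|\tr P[\chi_B,Y']|\big)^2dB\lesssim Z^{5/3}\log^3Z\,\|Y\|_*^2 ,
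\end{equation}
again with a gain $Z^{-\tau}$ for $\ell\le\ell_2$. Take $Y=u$ and use $\int_{\ell\le\ell_2}q_B^2\,dB\lesssim\ell_2^2\int q^2$. This shows that the balls with $\ell\le\ell_2$ contribute $Z^{5/3-\tau+o(1)}$.

For $\ell_2<\ell\le\ell_3$ we write $A=\Pi(\cR b)\Pi+\Pi A_0\Pi$. The first term is covered by \eqref{gen} and \eqref{bsmall}. In the second we remove the projections $\Pi$. In the trace norm, this costs $Z^{5/3-2\eta+o(1)}$ by \eqref{sum}, because \eqref{comm} gives $\|(1-\Pi)A_0\Pi_Z\|_2\le Z^{1/3-\eta+o(1)}$. In the trace with $P$, by \eqref{fsum}, it costs at most
$$
C\|QA_0P\|_2^2\int_{\ell>\ell_2}\frac{\rho(B)}{s_1\ell^2}\,dB\le Z^{5/3+3\tau-\eta+o(1)} .
$$

It remains to treat $A_0$. Only the balls meeting $\operatorname{supp}\zeta$ matter, and they have total measure at most $Z^{1/3+4\tau+o(1)}$. For each of them, $\|\Pi_Z[\chi_B,A_0]\Pi_Z\|_1\le hZ^{2/3+\tau+o(1)}$. The operator $i[\chi_B,A_0]$ has principal symbol $-h\nabla\chi_B\cdot\nabla_p\alpha$. On its support, $\psi_{X,p}$ is an approximate eigenvector of $Z^{-4/3}(f-\mu)$, with eigenvalue $\varepsilon$ and error $h^c$. Thus $\|P\psi_{X,p}\|^2=1(\varepsilon<0)+O(h^c)$ for each spin direction, outside the layer $|\varepsilon|\le h^{c/2}$. Integrating by parts in $p$, we find
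\begin{align*}
\tr P\,i[\chi_B,A_0]&=-\frac{2h}{(2\pi h)^3}\iint_{\varepsilon<0}\nabla\chi_B\cdot\nabla_p\alpha+O(h^{c-2}Z^{C\tau})\\
&=h^{-2}\av{\chi_B,\cL\alpha}_\nu+O(h^{c-2}Z^{C\tau}).
\end{align*}
For small $\tau$, these errors contribute a power of $Z$ less than $Z^{5/3}$ to \eqref{d}.

Finally, $\lambda^{-1}\cL\alpha=(1-\cR_0)(b_0-u)$ by \eqref{b0}. Together with \eqref{modeeq}, this shows that the functional
$$
v\mapsto\av{v,\cL\alpha}_\nu-\frac\lambda{4\pi g}\int v\,\Delta u\,dX
$$
has norm $\lesssim\kappa$ on $\dot H^1$. Its value at $\chi_B$ is $\av{\chi_B,\cL\alpha}_\nu-h^2q_B$. By \eqref{balls}, the square of this value has integral $\lesssim\kappa^2/h$. Since $h^{-5}=Z^{5/3}$, this proves \eqref{d}.
\end{proof}

\section{The equations of motion}

We now show that, at coupling $-g$, the observable $\wh A$ obeys the equation of an exponentially growing amplitude.

\begin{Lemma}[\textbf{Linearized motion}]\label{motion}
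For every normalized $\Psi\in H^1$,
\begin{gather}
\big|\av{i[T,\wh A]-\omega(\wh A-\wh u)}\big|+\big|\av{i[V,\wh A]+g^{-1}\omega\,\wh u}\big|\lesssim\kappa Z^{1/3}\cE,\label{eom}\\
\omega|\av{\wh u}|\lesssim Z^{1/3}\cE .\label{ubound}
\end{gather}
\end{Lemma}

\begin{proof}
Call a term \emph{negligible} if it is $\lesssim Z^{a}\cE/Z$ for some $a<4/3$. Recall that $\cE/Z\ge1$.

For a window $s$, let $\cN_s=d\Gamma(P_+)+\tr P_--d\Gamma(P_-)$ count the excitations outside it, so that $\av{\cN_s}\lesssim\cE/s$. For trace class $Y$ and any vector $\Theta$ in Fock space,
\begin{equation}\label{fock}
\|\wh Y\Theta\|\lesssim\|\Pi_sY\Pi_s\|_1\|\Theta\|+\|Y\|_2\|(1+\cN_s)^{1/2}\Theta\| .
\end{equation}
For the blocks of the form $YP_+$ or $P_-Y$, this follows from the singular value decomposition and the Schwarz inequality, even with $\cN_s$ in place of $1+\cN_s$. The remaining off-diagonal blocks are adjoints of such blocks, and $[d\Gamma(Y),d\Gamma(Y^*)]\le\|Y\|_2^2$.

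\emph{Step 1. One-body terms.} By \eqref{A}, the first operator in \eqref{eom} is $\omega\wh Y$ with $Y=u-\Pi u\Pi$. Decompose $Y$ with the window $s_1$. Its off-diagonal blocks are bounded by \eqref{edge}. The stronger form of \eqref{fock} just mentioned gives
$$
|\av{\wh Y}|\le Z^{o(1)}\av{\cN_{s_1}}+Z^{1/3+o(1)}\av{\cN_{s_1}}^{1/2}.
$$
Since $\av{\cN_{s_1}}\lesssim Z^{-\eta}\cE/Z$, the term $\omega\av{\wh Y}$ is negligible.

Next we expand $\omega\wh u$ by \eqref{q}. The small balls that meet the support of $q$ have $\ell\le Z^{-1+o(1)}$. As $|q|\le Z^{5/3+o(1)}$, they contribute at most $Z^{2/3+o(1)}$. For all other balls $|\av{\wh\chi_B}|\le2\xi_B\lesssim p_B^{1/2}$, and the Schwarz inequality proves \eqref{ubound}. Put
$$
\ell_1=Z^{-0.54}.
$$
The same argument shows that the balls with $\ell<\ell_1$ contribute negligibly to $\omega\av{\wh u}$.

\emph{Step 2. The long-range interaction.} Let $\ell\ge\ell_1$ and $D_B=d\Gamma(J_B)-q_B$. By \eqref{fock} with $s=Z$, \eqref{Abound} and \eqref{d},
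\begin{equation}\label{D}
\int_{\ell\ge\ell_1}\|D_B\Psi\|^2dB\lesssim\kappa^2Z^{5/3}+\ell_1^{-1}\|A\|_2^2\,\cE/Z\lesssim\kappa^2Z^{2/3}\cE .
\end{equation}
From \eqref{VB} we obtain
\begin{align*}
i[V_B,\wh A]-2q_B\wh\chi={}&2D_BL+2L^*D_B+MD_B+D_BM\\
&+d\Gamma\big([l-l^*,J_B]-i[\chi S\chi,A]\big).
\end{align*}
We integrate over $\ell\ge\ell_1$ and estimate the second line in trace norm. By \eqref{l2} and $\int_{|y|\le1}k^2\lesssim Z^{1/3}$, it is bounded by
$$
C\ell_1^{-3/2}Z^{1/6}\|A\|_2+C\ell_1^{-1}\|A\|_1\lesssim Z^{1.32}.
$$
The first line has expectation at most $4\xi_B\|D_B\Psi\|$ in absolute value. By Lemma \ref{fluct} and \eqref{D}, the part of $\xi_B$ bounded by $p_B^{1/2}$ contributes $\lesssim\kappa Z^{1/3}\cE$.

There remains $(\rho+\rho_*)(B)^{1/2}\|D_B\Psi\|$ for the small balls with $\ell\ge\ell_1$. These lie in $\{|x|\ge Z^{-1/5}\}$. In this region $q=0$ and $\rho_{s_1}\lesssim s_1^{3/2}$, and $\rho+\rho_*$ has mass $\lesssim h\cE$ by \eqref{number}. The integral of $(\rho+\rho_*)(B)$ over those with $\ell\ge h$ is $\lesssim\cE$, so \eqref{D} applies again. For $\ell<h$ we use \eqref{fock} with $s=s_1$, which gives
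$$
\|D_B\Psi\|\lesssim(1+\ell^{3/2}s_1^{3/4})\|\chi_BA\|_2(\cE/Z)^{1/2}.
$$
Each dyadic range of $\ell$ then contributes at most
$$
C(h\cE)^{1/2}\|A\|_2\big(\ell^{-1}+\ell^{1/2}s_1^{3/4}\big)(\cE/Z)^{1/2}\lesssim Z^{1.26}\,\cE/Z ,
$$
and the sum is negligible.

\emph{Step 3. The short-range interaction.} The balls with $\ell<\ell_1$ in \eqref{balls} define a potential $w$ with $0\le w\le|x|^{-1}1(|x|\le2\ell_1)$. Let $K_w[G]$ be the operator with kernel $w(x-y)G(x,y)$. Put $J_y=i[w(\cdot-y),A]$ and $D_y=d\Gamma(J_y)$. The remaining part of $i[V,\wh A]$ is
\begin{equation}\label{short}
\int a^*(\delta_y)D_y\,a(\delta_y)\,dy-\int\rho(y)D_y\,dy+d\Gamma\big(i[K_w[P],A]\big),
\end{equation}
where the first integral includes spin. We show that it is negligible, using the blocks \eqref{blocks} with $s=s_1$.

Let $j_y=\|\Pi J_y\Pi\|_1+\|J_y\|_2$. Since $P_-J_yP_-=0$, \eqref{fock} gives $\|D_y\Theta\|\lesssim j_y\|(1+\cN_{s_1})^{1/2}\Theta\|$. Moreover,
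$$
j_y^2\lesssim(w*\rho_{s_1})(w*\rho_A)+w^2*\rho_A .
$$
We write $\lessapprox$ for inequality up to a factor $Z^{10\eta}$. We have $\rho\lesssim Z^2\beta^{3/2}$ and $\rho_{s_1}\lesssim Z^{5/3+\eta}\beta$. For $0\le t\le2$, $w*\beta^t\lesssim\ell_1^2\beta^t$ and $w^2*\beta^t\lesssim\ell_1\beta^t$. Also $w*\beta\lesssim h\ell_1$ and $w^2*\beta\lesssim h\log Z$. With \eqref{Abound}, these bounds give
\begin{equation}\label{j}
\begin{gathered}
\int\rho\,j^2\lessapprox Z^4\ell_1^3+Z^{8/3}\ell_1\lesssim Z^{2.38},\qquad\sup_y\|J_y\|_2^2\lessapprox Z^{4/3},\\
\int\rho_{s_1}j^2\lessapprox Z^4\ell_1^4+Z^{7/3}\ell_1\lesssim Z^{1.84}.
\end{gathered}
\end{equation}

Write $a(\delta_y)=a_-+a_0+a_+$ with $a_i=a(P_i\delta_y)$, and let $v=P_-\delta_y$. The anticommutation relations give
\begin{align*}
a_-^*D_ya_0&=-D_ya_0a_-^*-a^*(J_yv)a_0,\\
a_-^*D_ya_-&=\|v\|^2D_y-a_-D_ya_-^*-a^*(J_yv)a_--a_-^*a(J_yv).
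\end{align*}
We insert these identities, and the adjoint of the first, into \eqref{short}. Note that $\int(\|a_+\Psi\|^2+\|a_-^*\Psi\|^2)\,dy=\av{\cN_{s_1}}\lesssim\cE/Z$. Up to adjoints, there are four kinds of terms.
\begin{enumerate}
\item The terms $a_+^*D_ya_+$ and $a_-D_ya_-^*$. On at most $Z+1$ particles, $\|D_y\|\le\sqrt{Z+1}\,\|J_y\|_2$. They contribute $\lessapprox Z^{7/6}\cE/Z$.
\item The terms $(a_-+a_0)^*D_ya_+$ and $D_ya_0a_-^*$. We let the last factor act to the right and the others to the left. By the Schwarz inequality they contribute
$$
\lesssim\Big(\int(\rho+\rho_{s_1})j^2\Big)^{1/2}\cE/Z\lessapprox Z^{1.19}\cE/Z .
$$
\item The term $a_0^*D_ya_0$, and what is left of the second term of \eqref{short} after cancellation with $\|v\|^2D_y$. The latter is $-D_y$ times the density of $P\Pi$. By \eqref{holes} and \eqref{number}, $\tr\Pi(\gamma+P)\lessapprox Z^{3/4}\cE/Z$. Both terms thus contribute
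$$
\lessapprox\Big(Z^{3/4}\int\rho_{s_1}j^2\Big)^{1/2}\cE/Z\lessapprox Z^{1.3}\cE/Z .
$$
\item The terms with $a^*(J_yv)$. They integrate to $d\Gamma(iAK_w[P_-](1-P_+))$. Combined with the last term of \eqref{short}, they leave
$$
-i\,d\Gamma\big(AK_w[P\Pi]+AK_w[P_-]P_+\big).
$$
Here $\|K_w[P\Pi]\|_2^2\lessapprox\ell_1Z^{5/3}Z^{3/4}$, so the first operator has trace norm $\lessapprox Z^{1.28}$. The second has Hilbert--Schmidt norm $\lessapprox Z^{7/6}$ by Hardy's inequality, and \eqref{fock} applies to it.
\end{enumerate}
All four are negligible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nostat}]
Suppose that \eqref{stat} holds. Let $\Psi=\Psi_n$ and $\Psi^s=e^{is\wh A}\Psi$. The operator $\wh A$ is bounded on $H^1$, and the $\Psi_n$ are bounded in $H^1$. Summing the exponential series, we see that
\begin{equation}\label{stat2}
s^{-1}\av{\Psi,[T-gV,e^{is\wh A}]\Psi}\to0\quad\text{as }n\to\infty,\text{ uniformly for }|s|\le h .
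\end{equation}
We fix $n$ so large that this quantity is at most $1$ in absolute value. By \eqref{eom}, the form $\mathcal D=i[T-gV,\wh A]-\omega\wh A$ satisfies
\begin{equation}\label{err}
\pm\mathcal D\le C\kappa Z^{1/3}(T+V+2E_1).
\end{equation}
Letting $s\to0$ in \eqref{stat2} gives $\omega|\av{\wh A}|\lesssim\kappa Z^{1/3}E_1$, and this expectation is the same in all $\Psi^s$. Lemma \ref{motion} now shows that $|\frac d{ds}\cE(\Psi^s)|\lesssim Z^{1/3}\cE(\Psi^s)$. Hence $\cE(\Psi^s)\lesssim E_1$ for $|s|\le h$.

We first show that $\Psi^h$ is close to $\Psi$. By Duhamel's formula,
$$
\av{\Psi,[T-gV,e^{is\wh A}]\Psi}=s\omega\av{\Psi,\wh A\Psi^s}+\int_0^s\av{\Psi^{t-s},\mathcal D\Psi^t}\,dt .
$$
Thus \eqref{stat2} and \eqref{err} imply $|\frac d{ds}\av{\Psi,\Psi^s}|\lesssim\kappa Z^{-2/3}E_1$, and therefore
\begin{equation}\label{close}
\|\Psi^h-\Psi\|^2\lesssim\kappa E_1/Z .
\end{equation}

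On the other hand, $e^{ih\wh A}$ displaces charge. Let $\Omega$ be the set of balls with $\ell\ge c_0h$ and $|y|\le h/c_0$; all of them are large. Since $u\to u_*\ne0$ in $\dot H^1$, we can fix $c_0>0$ so that $\int_\Omega q_B^2\,dB\gtrsim Z^{5/3}$. For $B\in\Omega$,
$$
hq_B=\av{\Psi^h,\wh\chi_B\Psi^h}-\av{\Psi,\wh\chi_B\Psi}-\int_0^h\av{\Psi^s,D_B\Psi^s}\,ds .
$$
The difference of the first two terms is at most $\|\Psi^h-\Psi\|(\|\wh\chi_B\Psi^h\|+\|\wh\chi_B\Psi\|)$. We square and integrate over $\Omega$. By Lemma \ref{fluct}, \eqref{D} and \eqref{close},
$$
Z\lesssim\kappa E_1^2/Z+\kappa^2E_1\lesssim Z/\log Z .
$$
This is false for large $Z$. Proposition \ref{nostat} follows, and with it Theorem \ref{main}.
\end{proof}

\end{document}
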